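# The Approximability of Shortcuts and Transitive-Closure Spanners

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine, up to a constant factor in the exponent, how well shortcuts and transitive-closure spanners (TC spanners) can be approximated in polynomial time. Suppose that an $n$-vertex digraph has a shortcut or TC spanner of size $s\ge n$ and depth $d=n^{\delta}$, and that we may use $sn^{\varepsilon}$ edges. For all small constants $\delta>0$ and $\varepsilon\ge 0$, the least depth that can be guaranteed is

$$n^{\Theta(\delta/(\delta+\varepsilon))},$$

unless $\mathsf{NP}\subseteq\mathsf{BPP}$. For $\varepsilon\ge\delta$ this is $d^{\Theta(1/\varepsilon)}$. Chalermsook, Jiang, Mukhopadhyay and Nanongkai had excluded an $(n^c,n^c)$-approximation, for one small constant $c$, under the Projection Games Conjecture. Our lower bound uses no PCP theorem, and the power of $d$ that it excludes is unbounded.

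The matching algorithm has two further consequences. Both approximation factors are subpolynomial whenever the optimal depth is subpolynomial. For every depth, the product of the two factors can be made $\widetilde O(n^{1/3})$.

## 1 Introduction

A *shortcut* of a digraph $G=(V,E)$ is a set $F$ of edges from its transitive closure. Its *depth* is the largest finite distance in $G\cup F$. Shortcuts are a standard tool for parallel reachability [Fin18, JLS19], since breadth-first search in $G\cup F$ takes a number of rounds bounded by the depth.

Thorup [Tho92] conjectured that a linear number of edges always gives polylogarithmic depth. This fails in the worst case [Hes03, HP21, BH23, VXX24], although many graphs do much better than the worst case. Chalermsook, Jiang, Mukhopadhyay and Nanongkai [CJMN25] therefore asked whether the best shortcut of a given graph can be approximated, and left a wide gap between their upper and lower bounds. We study the quantitative form of their question:

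> *With a given allowance of extra edges, how small a depth can be guaranteed in polynomial time?*

**Formalizing approximation.** The input is a digraph together with integers $d$ and $s\ge n$. The digraph is promised to have a shortcut of depth at most $d$ and size at most $s$. An $(\alpha_D,\alpha_S)$-approximation returns a shortcut of depth at most $\alpha_Dd$ and size at most $\alpha_Ss$.

**Connection to TC spanners.** A *TC spanner* is a graph on $V$ with the same transitive closure as $G$. Its depth is its largest finite distance. All of its edges count towards its size, including those taken from $E$. Every result below holds for both problems.

**Existing works (upper bounds).** Berman et al. [BBMRY13] gave a $(1,\widetilde O(\sqrt n))$-approximation for TC spanners. Kogan and Parter [KP22] showed that depth $\widetilde O(n^{1/3})$ is always possible with $\widetilde O(n)$ shortcut edges. Combining these techniques, [CJMN25] obtained an $(n^{\gamma_D},n^{\gamma_S})$-approximation whenever $3\gamma_D+2\gamma_S>1$.

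**Existing works (lower bounds).** Elkin and Peleg [EP07] proved hardness for general directed spanners, and Bhattacharyya et al. [BGJRW12] did so for TC spanners of constant depth. Under the Projection Games Conjecture [Mos15], [CJMN25] ruled out an $(n^c,n^c)$-approximation for some constant $c>0$. Their hard instances have polynomial depth. This leaves open the case of subpolynomial depth, which is the most useful one for parallel reachability.

**Our results.** We give upper and lower bounds with the same dependence on both parameters.

**Theorem 1.1.** *Fix $\delta>0$ and $\varepsilon\ge0$ with $\delta+\varepsilon\le 1/4000$. Consider inputs with $d=n^\delta$ and outputs of size at most $sn^\varepsilon$.*

1. *Depth $O(n^{2\delta/(\delta+\varepsilon)})$ can be achieved in randomized polynomial time.*
2. *Depth $n^{\delta/(4000(\delta+\varepsilon))}$ cannot be achieved in randomized polynomial time unless $\mathsf{NP}\subseteq\mathsf{BPP}$. This holds even when $s=n\ge|E|$.*

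The algorithm works for every $d$, and it has the following consequences.

- **Subpolynomial depth is approximable.** Both factors can be made $2^{O(\sqrt{\log n\log(3d)})}$. So if a graph has a shortcut of almost-linear size and depth $n^{o(1)}$, one with both properties can be found in polynomial time.
- **A better tradeoff for arbitrary depth.** For $1\le D\le n^{1/3}$ there is an $(O(D),\widetilde O(n^{1/3}/D))$-approximation. With a constant depth factor, the size factor drops from $\widetilde O(\sqrt n)$ to $\widetilde O(n^{1/3})$. With equal factors, the exponent drops from $1/5$ to $1/6$.

The constants $2$ and $1/4000$ in Theorem 1.1 do not match. The reduction is randomized, and the algorithm is polynomial-time rather than work-efficient.

**Related work.** Dinitz, Koranteng and Nazari [DKN25] study approximation of hopsets and shortcuts with $\alpha_D=1$.

Our algorithm builds on hub sampling [UY91], on the thin pairs and antispanners of [BBMRY13], and on iterative reweighting [Cla95, BG95]. The additional step is to replace the optimal solution by one supported on hubs, which lets the thin-pair argument be repeated.

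Our reduction follows [CJMN25] in combining a hard gadget with a geometric graph. The geometry uses Hesse's convex directions and alternation product [Hes03, HP21], with overlapping paths in the spirit of [BH23, VXX24]. Lists of Reed–Solomon evaluations replace PCPs in recent hardness results for lattice problems [Ope26, HS26]. Counting by the first error appears in recent reductions for Directed Steiner Tree; see [BN26] and the concurrent work discussed there. Random sparsification of tests goes back to Zuckerman [Zuc96].

## 2 Preliminaries

**Graph terminology.** We write $[a]=\{0,\dots,a-1\}$. The density of a subset $U$ of a finite ground set is denoted $\rho(U)$. In a DAG, $u\prec v$ means that $u\neq v$ and $u$ reaches $v$, and

$$I(u,v)=\{w:u\prec w\prec v\}.$$

We may assume $d\le n$ and $s\le n^2$.

### 2.1 Exact Cover

An instance of Exact Cover consists of a universe $S\subseteq[N]$ and sets $S_1,\dots,S_N\subseteq S$, some of which may be empty. The question is whether some subfamily partitions $S$. The problem is NP-complete [Kar72].

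Over a field of characteristic greater than $N$, define

$$f_i(X)=\sum_{e\in S_i}X^e,\qquad f(X)=\sum_{e\in S}X^e,\qquad P_i^w=\sum_{i'\le i}w_{i'}f_{i'}\quad(w\in\{0,1\}^N).$$

These polynomials have degree less than $N$. The vector $w$ describes an exact cover if and only if $P_N^w=f$.

### 2.2 Main Results

**Theorem 2.1 (Lower bound).** *Fix $\delta>0$ and $\varepsilon\ge0$ with $\delta+\varepsilon\le1/4000$. Unless $\mathsf{NP}\subseteq\mathsf{BPP}$, no randomized polynomial-time algorithm distinguishes the following types of $n$-vertex DAGs $G=(V,E)$.*

- ***Type 1.*** *Some TC spanner containing $E$ has at most $n$ edges and depth at most $n^\delta$.*
- ***Type 2.*** *Every shortcut with at most $n^{1+\varepsilon}$ edges has depth greater than $n^{\delta/(4000(\delta+\varepsilon))}$.*

**Theorem 2.2 (Upper bound).** *Suppose that $G$ has a shortcut of depth at most $d$ and size at most $s$, where $s\ge n$. A Las Vegas algorithm finds either of the following in expected polynomial time.*

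1. *For a given integer $1\le j\le n$, a shortcut of depth at most $8(3d)^j$ and size $O(j\log^2n)\cdot s\,(n^2/s)^{1/(2j+1)}$.*
2. *For a given $1\le D\le n^{1/3}$, a shortcut of depth $O(Dd)$ and size $\widetilde O(n^{1/3}/D)\cdot s$.*

*The same holds for TC spanners.*

*Proof of Theorem 1.1.* Every TC spanner is also a shortcut, and the size and depth of an output can be checked in polynomial time. So Theorem 2.1 gives part 2 for both problems.

For part 1, suppose first that $\varepsilon\le\delta$. The required depth is then at least $n$. Output the empty shortcut, or a transitive reduction [AGU72] for TC spanners.

If $\varepsilon>\delta$, apply Theorem 2.2 with $j=\lceil1/(2\varepsilon)\rceil$. Then $1/(2j+1)<\varepsilon$ and $j\le 1/\varepsilon\le2/(\delta+\varepsilon)$. ∎

The subpolynomial factors stated in the introduction come from $j=\lceil\sqrt{\log n/\log(3d)}\rceil$.

## 3 Overview of Techniques

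**Why the depth multiplies.** Suppose that we have chosen a set of hubs, and that every pair with no hub between its endpoints already has a short path. An edge of the optimal solution can then be replaced by three things: such a pair, an edge between two hubs, and another such pair. So the optimum may as well use only hubs.

A pair with at most $K$ hubs between its endpoints is now thin, and all these pairs can be settled at a loss of $\widetilde O(K)$ in size. We can then discard all but an $\widetilde O(1/K)$ fraction of the hubs and repeat. Each round multiplies the depth by $O(d)$, and $O(1/\varepsilon)$ rounds suffice when $K\approx n^\varepsilon$.

**A gadget that can be nested (Section 4.1).** The lower bound forces this loss to occur many times. A *test* is a branching program whose states are stored in a common set of *cells*. If an exact cover exists, a $1/g$ fraction of the cells lets every test pass. Otherwise, even a fraction of order $1/(N\log g)$ lets few tests pass. This second threshold is almost independent of $g$, which is what permits repeated composition.

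**Nesting (Section 4.2).** A block of level $j$ runs tests for $\ell$ steps. Occupying a cell means crossing a block of level $j-1$. With a cover, we buy direct edges across the blocks in the useful cells, and every block becomes short. Without one, the lengths multiply through all $k$ levels.

**Keeping the graph small.** The graph must have size $g^{O(k)}$. Two devices prevent a faster blow-up.

- We sample only as many tests as soundness needs. The number of candidate direct edges is then the same at every level.
- All levels share one counter, which forces a path to stay with its test. A second counter makes the graph much sparser than the set of candidate edges, as TC spanners require.

## 4 Lower Bounds

Fix an Exact Cover instance and a prime $g$. Put

$$q=g^8,\qquad R=\lceil18\log_2g\rceil,\qquad p=2NR,$$

and assume $g\ge32p$. All polynomials are over $\mathbb F_q$.

### 4.1 Warm Up: A Single Test

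Let $\mathcal H$ be the family of $\mathbb F_g$-affine maps from $\mathbb F_q$ to $\mathbb F_g$. This family is pairwise independent. The set of cells is

$$\Lambda=\mathbb F_q\times\mathcal H\times\mathbb F_g\times\mathbb F_q^2,\qquad|\Lambda|=g^{34}.$$

Fix any one cell and call it $*$.

A test has layers $0,\dots,p+1$, each a copy of $\Lambda$. Give each layer $r\in\{1,\dots,p\}$ an index $i(r)\in\{1,\dots,N\}$ and a side $a(r)\in\{1,2\}$. Do this so that $i(r)$ is nondecreasing and every pair $(i,a)$ occurs $R$ times. Put $i(0)=0$.

A *random test* chooses $x=(x_1,x_2)\in\mathbb F_q^2$. For every $r\in\{1,\dots,p\}$ it also chooses a hash $h_r\in\mathcal H$ and a mask $\mu_r\in\mathbb F_q^2$. All choices are uniform and independent. Write $P(x)=(P(x_1),P(x_2))$.

A state $\sigma\in\mathbb F_q^2$ is stored in layer $r$ in the cell

$$\varphi_r(\sigma)=\big(x_{a(r)},\ h_r,\ h_r(\sigma_{a(r)}),\ \sigma+\mu_r\big).$$

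The map $\varphi_r$ is injective. Layer $0$ has only the state $(0,0)$, which is stored in $*$. The transitions are as follows.

- For $0\le r<p$, the cell of $\sigma$ in layer $r$ leads to $\varphi_{r+1}(\sigma)$.
- If $i(r+1)>i(r)$, it also leads to $\varphi_{r+1}(\sigma+f_{i(r+1)}(x))$.
- The cell $\varphi_p(f(x))$ leads to $*$ in layer $p+1$.

A *run* is a path from layer $0$ to layer $p+1$. By injectivity, the runs are exactly those that visit the cells $\varphi_r(P^w_{i(r)}(x))$ for some $w\in\{0,1\}^N$ with $P_N^w(x)=f(x)$. A run is *inside* $U_1,\dots,U_p\subseteq\Lambda$ if its cell in layer $r$ lies in $U_r$ for every $r$.

**Lemma 4.1.**

1. *If an exact cover exists, there are sets $H_1,\dots,H_p$ of density $1/g$ such that every test has a run inside them.*
2. *Otherwise, for any sets $U_1,\dots,U_p$, a random test has a run inside them with probability at most $8\sum_r\rho(U_r)+1/g$.*

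*Proof.* For part 1, let $w$ be a cover. Take $H_r$ to be the set of all cells of the form $(\xi,h,h(P^w_{i(r)}(\xi)),\mu)$.

For part 2, we first extract short lists of field elements from the sets $U_r$. We then show that a run inside the sets must use these lists, and that it rarely can.

**The lists.** Let $\rho_r(\xi)$ be the density of $U_r$ among the cells with first coordinate $\xi$. Call $\xi$ *dense* if $\rho_r(\xi)>1/4$ for some $r$. By Markov's inequality, the probability that $x_1$ or $x_2$ is dense is at most $8\sum_r\rho(U_r)$.

For $\xi$ not dense, define

$$Y_r(\xi)=\Big\{y:\Pr_{h,\mu}\big[(\xi,h,h(y),\mu)\in U_r\big]>\tfrac12\Big\}.$$

We claim that $Y=Y_r(\xi)$ has at most $4g$ elements. Put

$$\psi(h,c)=\Pr_\mu[(\xi,h,c,\mu)\in U_r]-\rho_r(\xi),\qquad n_h(c)=|\{y\in Y:h(y)=c\}|.$$

The function $\psi$ has mean zero and variance at most $1/4$. Pairwise independence gives $\mathbb E_h\sum_c(n_h(c)-|Y|/g)^2\le|Y|$. By Cauchy–Schwarz,

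$$\frac{|Y|}4\le\mathbb E_h\sum_c\Big(n_h(c)-\frac{|Y|}g\Big)\psi(h,c)\le\sqrt{|Y|\cdot\frac g4},$$

which proves the claim.

Let $L_i(\xi)$ be the union of the sets $Y_r(\xi)$ with $i(r)=i$, and let $L_i(\xi)=\emptyset$ for dense $\xi$. Every list has size at most $L=8Rg$.

**A run uses the lists.** Fix $x$ with neither coordinate dense. Fix also $i$, $a$ and a state $\sigma$ with $\sigma_a\notin L_i(x_a)$. In each of the $R$ layers labelled $(i,a)$, the cell $\varphi_r(\sigma)$ lies in $U_r$ with probability at most $1/2$, and these events are independent.

A union bound over $(i,a,\sigma)$ costs $2Nq^22^{-R}\le1/(2g)$. Outside this event, a run inside the sets gives a vector $w$ such that

$$P_i^w(x_a)\in L_i(x_a)\ \text{ for all }i,a,\qquad P_N^w(x_1)=f(x_1).\tag{1}$$

**Condition (1) is unlikely.** Let $\tau=1/(10NLg)$. Since $g\ge64NR$, we have $q>2LN/\tau^2$. Let $\mathcal W_0=\{0\}$. For $i\ge1$, let $\mathcal W_i$ consist of the polynomials $P$ of degree less than $N$ such that $P(\xi)\in L_i(\xi)$ for at least a $\tau$ fraction of all $\xi$.

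The Johnson-bound argument gives $|\mathcal W_i|\le2L/\tau$. Indeed, the lists contain at most $Lq$ pairs $(\xi,y)$. The graph of each member of $\mathcal W_i$ contains at least $\tau q$ of these pairs, and two graphs share fewer than $N$. So $2L/\tau$ members would cover at least $2Lq-2L^2N/\tau^2>Lq$ pairs, which is impossible.

Suppose that $w$ satisfies (1). There are two cases.

- Every $P_i^w$ belongs to $\mathcal W_i$. There is no exact cover, so some member of $\mathcal W_N$ other than $f$ agrees with $f$ at $x_1$. This has probability at most $(2L/\tau)N/q\le\tau$.
- Some $i$ is the first index with $P_i^w\notin\mathcal W_i$. Then $P_i^w$ belongs to $(\mathcal W_{i-1}+\{0,f_i\})\setminus\mathcal W_i$, a fixed set of at most $4L/\tau$ polynomials. Each of them meets the lists at both $x_1$ and $x_2$ with probability at most $\tau^2$. Summing over $i$ gives at most $4NL\tau$.

The two cases together have probability at most $5NL\tau=1/(2g)$. Adding the three error terms proves the lemma. ∎

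### 4.2 Nesting the Tests

The next three subsections prove the following statement.

**Proposition 4.2.** *Let $k\ge7$, and let $\ell$ be a multiple of $2(p+1)$ with*

$$(100p)^{2k+2}\le\ell\le\sqrt g.$$

*In time $g^{O(k)}$, a randomized algorithm either correctly reports that there is no exact cover, or outputs an integer $s\le g^{560k}$ and a DAG $G=(V,E)$ with $|V|\le s$. It has these properties.*

- *(Completeness.) If a cover exists, some TC spanner containing $E$ has at most $s$ edges and depth at most $\ell^3$.*
- *(Soundness.) Otherwise, with probability at least $9/10$, either the algorithm reports that there is no cover, or every shortcut of size at most $sg/\ell^2$ has depth at least $\ell^{k-3}$.*

Put

$$M=\ell|\Lambda|\le g^{35},\qquad Z=M^{3k+4},\qquad\mathcal B=[2Z]^2.$$

Note that $M$ is even.

**The schedule.** A *$0$-block* is one *base step*. For $j\ge1$, a *$j$-block* consists of $\ell$ repetitions of a $(j-1)$-block followed by one *$j$-step*. The whole schedule is one $k$-block. It has $T\le3\ell^k$ steps, between the times $0,\dots,T$.

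Divide the $\ell$ repetitions in each $j$-block into consecutive groups of $p+1$, called *passes* of level $j$. Number the $(j-1)$-blocks in a pass as $\beta_0,\dots,\beta_p$. The pass will execute a test. The test stays in layer $r$ during $\beta_r$, and the next $j$-step takes it to layer $r+1$.

Blocks and steps form a tree of height $k$ with branching $2\ell$. Hence every time interval splits into at most $4k\ell$ *pieces*, each of which is a block or a step. Inside a $j$-block with $j\ge1$, we may take all block pieces to have level less than $j$.

**The counters.** There are two counters $z,z'\in\mathcal B$.

- A base step with *value* $b\in[M^3]$ adds $(b,\ b(b+1)/2)$ to $z'$.
- A $j$-step with *value* $u\in[M^{j+2}]$ adds $(u,\ M^{k-j}u(u+1)/2)$ to $z$.

Over the entire schedule, these steps increase each coordinate by at most $Z$.

For a *direction* $v\in[M^{k+2}]$, put $v_j=\lfloor v/M^{k-j}\rfloor$. Thus $v_j$ determines $v_1,\dots,v_{j-1}$. For a time $t$ in a pass $\pi$ of level $j$, let $\Delta(\pi,t,u)$ be the increase in $z$ from the start of $\pi$ to time $t$ when each $i$-step has value $\lfloor u/M^{j-i}\rfloor$.

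**The tests.** For every pass $\pi$ of level $j$, every even $u\in[M^{j+2}]$ and every integer point $y\in[-Z,2Z)^2$, sample an independent test $\mathcal T(\pi,u,y)$. If some sampled test has no run, report that there is no exact cover. This report is correct by Lemma 4.1. From now on, every test has a run.

**Definition of $G$.** The vertices are the tuples

$$(t,z,z',\gamma_1,\dots,\gamma_k)\in\{0,\dots,T\}\times\mathcal B^2\times\Lambda^k.$$

There are three kinds of edges. Coordinates that are not mentioned stay fixed, and edges that would leave $\mathcal B$ are omitted.

1. If the step after time $t$ is a base step, an edge advances $t$ and updates $z'$ with any value $b$.
2. If it is a $j$-step of a pass $\pi$, edges exist only when $\gamma_1=\dots=\gamma_{j-1}=*$. An edge advances $t$, updates $z$ with any value $u$, and changes $\gamma_j$ as follows.
   - For even $u$, the change must be a transition of $\mathcal T(\pi,u,z-\Delta(\pi,t,u))$ between the current layer and the next.
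   - For odd $u$, the change is arbitrary, except that the cell must be $*$ in layers $0$ and $p+1$.
3. At any time, a *slack edge* adds a power of two to the second coordinate of $z$ or of $z'$.

Every edge increases the time or a counter, so $G$ is acyclic. Any increase in the second coordinate of one counter can be made with at most $\nu=\lceil\log_2(2Z)\rceil$ slack edges, and $\nu\le\ell$. A path across a whole $j$-block has $\gamma_1=\dots=\gamma_j=*$ at both ends.

Call a path *straight* if it has no slack edges and, for some $b$ and $v$, all its base steps have value $b$ and all its $j$-steps have value $v_j$, for every $j$.

**Lemma 4.3.**

1. *If a straight path joins two vertices, then every path between them is straight, with the same value at every step.*
2. *Given any path, its steps can be assigned new values as follows. The $j$-steps, for all $j$, follow a direction $v$ up to a common switching time and follow $v+1$ afterwards. The base steps use a value $b$ up to another switching time and $b+1$ afterwards. The new values give the same increase in the first coordinate of each counter, and no larger increase in the second.*

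*Proof.* For a real $\zeta$, consider the potential given by the second coordinate of $z$ minus $\zeta$ times the first. A $j$-step of value $u$ changes it by

$$c_j(u)=M^{k-j}u(u+1)/2-\zeta u,\qquad\text{where}\quad c_j(u)-c_j(u-1)=M^{k-j}u-\zeta.$$

So $v_j$ minimizes $c_j$ for every $\zeta\in[v,v+1]$, and it is the unique minimizer when $\zeta=v+1/2$. Slack edges on $z$ increase the potential. This proves part 1 for $z$.

For part 2, start with $v=0$ and the switch at the end. Move the switch earlier one step at a time. When it reaches the beginning, increase $v$ and repeat. Each move raises the total first-coordinate increase by $0$ or $1$, so every possible total is attained.

At $\zeta=v+1$, both $v_j$ and $(v+1)_j$ minimize $c_j$. The resulting values therefore minimize the second-coordinate increase for that total.

The same argument, with a single kind of step, applies to $z'$. ∎

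**Size.** For $1\le j\le k$, a *$j$-jump* is the pair of endpoints of a straight path across exactly one $j$-block. It is determined by the block, the initial counters, $b$, $v_j$ and $\gamma_{j+1},\dots,\gamma_k$. The number of such descriptions is

$$\ell^{k-j}\,|\mathcal B|^2\,M^3\,M^{j+2}\,|\Lambda|^{k-j}=|\mathcal B|^2M^{k+5}=:J,$$

which does not depend on $j$. The graph itself is much smaller.

| Objects | Upper bound on their number |
|---|---|
| Vertices | $4\ell^k\lvert\mathcal B\rvert^2\lvert\Lambda\rvert^k=4J/M^5$ |
| Base edges | $\ell^k\lvert\mathcal B\rvert^2\lvert\Lambda\rvert^kM^3=J/M^2$ |
| Edges of $j$-steps, for each $j$ | $\ell^{k-j+1}\lvert\mathcal B\rvert^2\lvert\Lambda\rvert^{k-j+2}M^{j+2}=J/(\ell M)$ |
| Slack edges | $8\nu J/M^5$ |

In particular, $|V|$ and $|E|$ are at most $J/g$. Set $s=kJ/g$. Since $J=16M^{13k+21}$ and $k\ge7$, we have $s\le M^{16k}\le g^{560k}$.

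### 4.3 Completeness

Suppose that an exact cover exists. Call a cell *honest* in layer $r\in\{1,\dots,p\}$ if it belongs to the set $H_r$ of Lemma 4.1. In layers $0$ and $p+1$, only $*$ is honest.

For $1\le j<k$, let $F$ contain every $j$-jump whose cell $\gamma_{j+1}$ is honest for its current layer. Then $|E\cup F|\le kJ/g=s$.

**Lemma 4.4.** *The endpoints of any path across one $j$-block, $j\ge1$, are at distance at most $12k\ell+2\nu$ in $G\cup F$.*

*Proof.* Replace the step values by those of Lemma 4.3(2). Make up the missing increase in the second coordinates with at most $2\nu$ slack edges at the start. The counters never decrease and end where they did before, so they stay in $\mathcal B$.

We claim that $\gamma_1,\dots,\gamma_j$ can be chosen honest throughout. Consider a pass of level $i\le j$.

- Suppose that $v_i=(v+1)_i$. Then all lower-level values agree as well. So either every $i$-step in the pass is odd, or they all refer to the same test.
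- Otherwise, exactly one of $v_i$ and $(v+1)_i=v_i+1$ is even. The even $i$-steps are then consecutive and lie on one side of the switch, so again they refer to the same test.

Along the even steps, follow an honest run of that test. Choose arbitrary honest cells in the other layers, which the odd steps allow. This proves the claim.

After the initial slack edges, the new path consists of at most three straight parts. Split each part into at most $4k\ell$ pieces, with all block pieces of level less than $j$. A step is an edge of $G$. A block piece of level $i\ge1$ is an $i$-jump with honest $\gamma_{i+1}$, so it is an edge of $F$. ∎

Now take any path in $G$ and split its time interval into at most $4k\ell$ pieces. Apply Lemma 4.4 to the blocks of positive level. A single step and the slack preceding it need at most $2\nu+1$ edges, and any final slack needs at most $2\nu$. The endpoints are therefore at distance at most

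$$4k\ell(12k\ell+2\nu)+2\nu\le\ell^3.$$

This proves completeness.

### 4.4 Soundness

Suppose that there is no exact cover. We first show that the sampled tests satisfy Lemma 4.1 for all choices of cells at once.

Fix a pass $\pi$ of level $j\ge2$, a value $u^-\in[M^{j+1}]$, and sets $U_1,\dots,U_p\subseteq\mathcal B\times\Lambda$. Let $t_r$ be the starting time of the block $\beta_r$ of $\pi$. Consider the $|\mathcal B|M/2$ pairs $(y,u)$ with $y\in\mathcal B$, $u$ even and $\lfloor u/M\rfloor=u^-$.

Call such a pair *accepted* if $\mathcal T(\pi,u,y)$ has a run whose cell $\gamma$ in each layer $r\in\{1,\dots,p\}$ satisfies

$$\big(y+\Delta(\pi,t_r,u),\ \gamma\big)\in U_r.$$

Put $\eta=2\sqrt{p/\ell}$.

**Lemma 4.5.** *With probability at least $9/10$, for all $\pi$, $u^-$ and $U_1,\dots,U_p$, the fraction of accepted pairs is at most $8\sum_r\rho(U_r)+\eta$.*

*Proof.* Fix $\pi$, $u^-$ and the sets. For fixed $u$, the map $y\mapsto y+\Delta(\pi,t_r,u)$ is injective. Averaging Lemma 4.1 over the pairs therefore bounds the expected fraction by $8\sum_r\rho(U_r)+1/g$.

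The tests are independent. By Hoeffding's inequality, the fraction exceeds its mean by $\sqrt{2p/\ell}$ with probability at most $\exp(-2p|\mathcal B||\Lambda|)$. There are $2^{p|\mathcal B||\Lambda|}$ choices of the sets and at most $|\mathcal B|$ choices of $(\pi,u^-)$. A union bound completes the proof, since $1/g+\sqrt{2p/\ell}\le\eta$. ∎

Assume that this event holds. Let $F$ be any shortcut with $|F|\le sg/\ell^2=kJ/\ell^2$.

**Replacing shortcuts by jumps.** For each edge of $F$ whose endpoints are joined by a straight path, fix one such path and split it into at most $4k\ell$ pieces. Let $F'$ consist of all the resulting jumps. Then $|F'|\le4k^2J/\ell$.

Suppose that two vertices are joined by a straight path. By Lemma 4.3(1), any edge of $F$ on a route between them is among the edges just treated. Hence, for these two vertices,

$$\operatorname{dist}_{G\cup F'}\le4k\ell\cdot\operatorname{dist}_{G\cup F}.\tag{2}$$

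**Demands.** A *$j$-demand* consists of:

- a $j$-block;
- initial counters $z,z'\in\mathcal B$;
- a base value $b\in[M^3]$;
- a value $u\in[M^{j+2}]$ such that $u,\lfloor u/M\rfloor,\dots,\lfloor u/M^{j-1}\rfloor$ are all even;
- cells $\gamma_{j+1},\dots,\gamma_k$.

There are $J/2^j$ such demands. Call one *valid* if the counters stay in $\mathcal B$ when the block is traversed with base value $b$ and a direction satisfying $v_j=u$.

Every test has a run, so a valid demand describes a $j$-jump. Its endpoints determine the demand. Consequently, the fraction of $j$-demands that describe an edge of $F'$ is at most

$$2^k|F'|/J\le4k^22^k/\ell\le\ell^{-1/2}.\tag{3}$$

Put $D_1=2$ and $D_j=D_{j-1}\ell/(2p+2)$. Call a $j$-demand *cheap* if it is valid and its endpoints are at distance less than $D_j$ in $G\cup F'$. Let $\theta_j$ be the fraction of $j$-demands that are cheap.

**Lemma 4.6.** *We have $\theta_1\le\ell^{-1/2}$. For $j\ge2$,*

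$$\theta_j\le\ell^{-1/2}+2\eta+16(p+1)\theta_{j-1}.$$

*Proof.* A cheap $1$-demand describes an edge of $F'$, so (3) gives the first claim.

Now take a valid $j$-demand that does not describe an edge of $F'$, and any path between its endpoints in $G\cup F'$. By Lemma 4.3(1), the path expands into a straight path of $G$. It does not use a $j$-jump, so it visits a vertex at both ends of each $(j-1)$-block.

In each pass, the cells $\gamma_j$ on this path form a run of the test assigned to the demand. The part of the path in $\beta_r$ joins the endpoints of a valid $(j-1)$-demand. That smaller demand is determined by the original demand and the run's cell in layer $r$.

Call a pass *easy* for a valid demand if some run of its test makes the smaller demands in $\beta_1,\dots,\beta_p$ all cheap. Every other pass contributes at least $D_{j-1}$ edges to the path. There are $\ell/(p+1)$ passes. Thus a cheap demand either describes an edge of $F'$, or has more than half of its passes easy.

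It remains to bound how often a pass is easy. Fix the block, a pass $\pi$ in it, $z'$, $b$, $u^-=\lfloor u/M\rfloor$ and $\gamma_{j+1},\dots,\gamma_k$. These choices fix the counter $z'$ at the start of each $\beta_r$.

Let $U_r$ contain the pairs consisting of a counter $z$ at time $t_r$ and a cell $\gamma_j$ that make the resulting $(j-1)$-demand in $\beta_r$ cheap. If the value of $z'$ at time $t_r$ is outside $\mathcal B$, let $U_r=\emptyset$.

For each $u$, the initial counter $z$ maps injectively to its value $y$ at the start of $\pi$. If the demand is valid and $\pi$ is easy, then $(y,u)$ is accepted. By Lemma 4.5, this happens for at most an $8\sum_r\rho(U_r)+\eta$ fraction of the choices of $(z,u)$.

Now average over everything that was fixed. Each pass contains $p+1$ blocks of level $j-1$, and the shifts of $z'$ are injective. So the average of $\sum_r\rho(U_r)$ is at most $(p+1)\theta_{j-1}$.

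By Markov's inequality, the fraction of demands that are valid and have more than half of their passes easy is at most $16(p+1)\theta_{j-1}+2\eta$. Adding (3) proves the lemma. ∎

Since $16(p+1)+1\le20p$, Lemma 4.6 and the lower bound on $\ell$ give

$$\theta_k\le(20p)^{k-1}\cdot5\sqrt{p/\ell}<1/16.$$

At least $1/16$ of the $k$-demands are valid, namely those with $z,z'\in[Z]^2$. So some valid $k$-demand is not cheap. By (2), its endpoints have distance in $G\cup F$ at least

$$\frac{D_k}{4k\ell}=\frac{\ell^{k-2}}{2k(2p+2)^{k-1}}\ge\ell^{k-3}.$$

This proves soundness and completes the proof of Proposition 4.2. ∎

### 4.5 Choosing the Parameters

*Proof of Theorem 2.1.* Set $k=\lfloor1/(560(\delta+\varepsilon))\rfloor$, so that $k\ge7$. Let $n=N^C$ for a sufficiently large constant $C=C(\delta,\varepsilon)$.

Choose a prime $g$ between $2n^{\varepsilon+2\delta/3}$ and $4n^{\varepsilon+2\delta/3}$. Let $\ell$ be the largest multiple of $2(p+1)$ that is at most $n^{\delta/3}$. As $p=O(N\log n)$, the hypotheses of Proposition 4.2 hold for large $N$. Moreover,

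$$\ell\ge n^{\delta/3}/2,\qquad g/\ell^2\ge2n^\varepsilon,\qquad s\le g^{560k}\le n.$$

Run the algorithm of Proposition 4.2. If it outputs a graph, take $\lfloor n/s\rfloor$ disjoint copies and add isolated vertices until there are $n$ vertices.

If an exact cover exists, the result is of Type 1. Otherwise, assume that the soundness event holds. A shortcut with at most $n^{1+\varepsilon}$ edges places at most $2sn^\varepsilon\le sg/\ell^2$ of them in some copy, so its depth is at least $\ell^{k-3}$. Since

$$k-3\ge\frac{k+1}2>\frac1{1120(\delta+\varepsilon)},$$

this depth is at least $2^{-k}n^{\delta/(3360(\delta+\varepsilon))}$. For large $N$, the graph is therefore of Type 2. A distinguishing algorithm would put Exact Cover in $\mathsf{BPP}$. ∎

**Remark 4.7 (Polylogarithmic depth).** Fix $0<\varepsilon\le1/8000$. Suppose that a polynomial-time algorithm with size factor $n^\varepsilon$ achieves depth $d^{1/(7000\varepsilon)}$ whenever $d$ is polylogarithmic. Then Exact Cover can be solved in randomized time $2^{O(N^c)}$ for every $c>0$.

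To see this, repeat the proof with $n=2^{\lceil N^c\rceil}$, a prime $g\in[n^{2\varepsilon}/2,n^{2\varepsilon}]$, $k=\lfloor1/(1120\varepsilon)\rfloor$ and the least admissible $\ell$. Then $d=\ell^3$ is polylogarithmic in $n$, and $\ell^{k-3}>d^{1/(7000\varepsilon)}$.

## Appendix A Upper Bounds

In this appendix we prove Theorem 2.2.

### A.1 Preliminaries

**Reduction to DAGs.** Contracting the strongly connected components preserves the promise. Solve the contracted instance and place its new edges between chosen representatives of the components. Then join each representative to and from every other vertex in its component. This adds at most $2n$ edges and turns depth $D$ into at most $3D+2$.

**TC spanners.** The transitive reduction of the contracted graph has at most $s$ edges, since any TC spanner must represent each of them. The promised spanner gives a shortcut for this reduction. We solve that shortcut instance and add the reduction itself to the output.

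It therefore suffices to construct shortcuts in a DAG.

### A.2 Framework

For a set $W\subseteq V$ of hubs, call a pair $u\prec v$ *$W$-free* if $I(u,v)\cap W=\emptyset$. Let $\Phi(W)$ consist of $E$ and all $W$-free pairs.

**Lemma A.1.** *If $u\prec v$ is not $W$-free, there are $a,b\in I(u,v)\cap W$, with $a=b$ or $a\prec b$, such that $(u,a)$ and $(b,v)$ are $W$-free.*

*Proof.* Take a minimal element $a$ of $I(u,v)\cap W$. Let $b$ be a maximal element of that set which equals $a$ or lies above it. ∎

**Lemma A.2.** *For every $W$, there is a set $F^*$ of at most $s$ comparable pairs in $W\times W$ such that $\Phi(W)\cup F^*$ has depth at most $3d$.*

*Proof.* Apply Lemma A.1 to every edge of the promised shortcut that is not $W$-free. Put $(a,b)$ into $F^*$ when $a\neq b$. Each edge of the promised shortcut is now simulated by at most three edges of $\Phi(W)\cup F^*$. ∎

### A.3 Settling the Thin Pairs

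Call $u\prec v$ *$K$-thin* if $|I(u,v)\cap W|\le K$. Thinness counts only hubs, however large $I(u,v)$ may be.

**Lemma A.3.** *Given $W$ and an integer $K\ge1$, we can find, in expected polynomial time, a set $F$ of $O(sK\log n)$ comparable hub pairs such that every $K$-thin pair has distance at most $3d$ in $\Phi(W)\cup F$.*

*Proof.* For a thin pair $(u,v)$, let $W_{uv}=W\cap(I(u,v)\cup\{u,v\})$. A labelling $\lambda:W_{uv}\to\{0,\dots,3d+1\}$ defines the set

$$A(u,v,\lambda)=\{(a,b)\in W_{uv}^2:\ a\prec b,\ \lambda(b)>\lambda(a)+1\}.$$

There are at most $Q=n^2(3d+2)^{K+2}$ sets of this form.

Suppose that a candidate $F$ leaves a thin pair $(u,v)$ at distance greater than $3d$. Label every vertex by its distance from $u$ in $\Phi(W)\cup F$, capped at $3d+1$. Let $A$ be the set defined by the labels on $W_{uv}$.

No edge of $\Phi(W)\cup F$ raises the label by more than one, so $A\cap F=\emptyset$. On the other hand, Lemma A.2 gives a $u$–$v$ path of at most $3d$ edges in $\Phi(W)\cup F^*$. Some edge of this path raises the label by more than one. That edge lies in $F^*$ and has both ends in $W_{uv}$, so $A\cap F^*\neq\emptyset$.

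We now use iterative reweighting. If $F=\emptyset$ does not already work, give every comparable hub pair weight one and repeat the following steps.

1. Form $F$ from $\lceil4s\ln(2Q)\rceil$ independent samples, drawn in proportion to the weights.
2. If $F$ settles all thin pairs, return it.
3. Otherwise, compute $A$ as above. If $A$ has at most a $1/(4s)$ fraction of the total weight, double the weights in $A$.

With probability at least $1/2$, the sample meets every set $A(u,v,\lambda)$ of relative weight greater than $1/(4s)$. In that case the iteration either returns or doubles.

After $r$ doublings, some member of $F^*$ has weight at least $2^{r/s}$, while the total weight is at most $n^2e^{r/(4s)}$. Hence $r\le5s\ln n$, and the expected number of iterations is $O(s\log n)$. Finally, $\ln(2Q)=O(K\log n)$. ∎

### A.4 Proof of Theorem 2.2

Fix $\kappa\ge1$ and put $K=\lceil3\kappa\ln n\rceil$. Start with $W_0=V$. Given $W_i$, greedily choose $W_{i+1}\subseteq W_i$ to meet every set $I(u,v)\cap W_i$ of size greater than $K$.

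Each greedy choice meets at least a $K/|W_i|$ fraction of the remaining sets, of which there are initially fewer than $n^2$. If $|W_i|\le K$, no choice is needed. In either case,

$$|W_{i+1}|\le3|W_i|\ln n/K\le|W_i|/\kappa.$$

Let $F_{i+1}$ be the output of Lemma A.3 for $W_i$ and $K$.

We claim that every pair in $\Phi(W_i)$ has distance at most $(3d)^i$ in $G\cup F_1\cup\dots\cup F_i$. For $i=0$, a pair with no vertex between its endpoints must be an edge of $G$. For the induction step, every $W_{i+1}$-free pair is $K$-thin with respect to $W_i$. It therefore has a path of at most $3d$ edges in $\Phi(W_i)\cup F_{i+1}$, and each of these edges expands into at most $(3d)^i$ edges.

**Part 1.** Take $\kappa=(n^2/s)^{1/(2j+1)}$. Output $F_1,\dots,F_j$ together with all comparable pairs in $W_j$. There are at most $n^2/\kappa^{2j}=s\kappa$ such pairs, so the total size is $O(js\kappa\log^2n)$.

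By Lemma A.1 and the claim, the depth is at most $2(3d)^j+1$. Undoing the contraction gives depth at most $8(3d)^j$.

**Part 2.** We use the following theorem of Kogan and Parter [KP22]. For every $n'$-vertex digraph and every $D\ge1$, a shortcut of depth $O(D)$ and size $\widetilde O(n'^2/D^3+(n'/D)^{3/2})$ can be found in randomized polynomial time.

Take $\kappa=n^{1/3}/D$ and compute $W_1$ and $F_1$. Apply the theorem to the DAG on $W_1$ whose edges are its $W_1$-free pairs. The reachability order of this DAG is the restriction of $\prec$ to $W_1$.

Since $|W_1|\le Dn^{2/3}$, this adds $\widetilde O(n\kappa+n)=\widetilde O(s\kappa)$ edges. Every $W_1$-free pair has distance at most $3d$ in $G\cup F_1$. Lemma A.1 now gives depth $O(Dd)$. ∎

## Appendix B Open Problems

The constant in the exponent $\Theta(\delta/(\delta+\varepsilon))$ is undetermined. In particular, we do not know whether $n^{1/3}$ is the right size factor when the depth may grow by only a constant.

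Our lower bound needs depth at least polylogarithmic, whereas the algorithm also covers constant depth. A matching lower bound for constant depth remains open, as does a deterministic version of the reduction.
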